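\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Esp}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}{Example}

\title{Why do birth and death processes come down from infinity\\ at a deterministic speed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bansaye, M\'el\'eard and Richard on the speed at which a birth and death process comes down from infinity. The theorem covers two regimes, which were treated by different methods. In both of them, the per capita death rate is non-decreasing up to a constant factor. Using this rate as a weight, we deduce the result from the convergence of one series of independent random variables and a summation by parts. The argument is the same in the two regimes, and it gives almost sure convergence also where the original theorem gives convergence in probability.
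\end{abstract}

\section{Introduction}

The purpose of this note is to explain by an elementary argument why a very large population, regulated by competition, first decreases along a deterministic curve. This was proved for birth and death processes by Bansaye, M\'el\'eard and Richard \cite[Theorem 4.1]{BMR13}. We recover their theorem in full, using only two moments of the time needed to go down by one level.

\medskip\noindent
Let $(X(t),t\geq0)$ be the Markov process on $\Nat=\{0,1,\dots\}$ which jumps from $n\geq1$ to $n+1$ at rate $\lambda_n\geq0$ and to $n-1$ at rate $\mu_n>0$, and which is absorbed at $0$. Its law when started from $k$ is denoted by $\p_k$, and $T_n=\inf\{t\geq0:X(t)=n\}$. We work with the assumptions
\begin{gather}
\limsup_{n\to\infty}\frac{\lambda_n}{\mu_n}<1,\label{drift}\\
K_0:=\sup_{k\geq n\geq1}\frac{\mu_n}{\mu_k}<\infty,\label{growth}\\
\sum_{n\geq1}\frac1{\mu_n}<\infty.\label{sum}
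\end{gather}
They are those of \cite{BMR13}, except that $\lambda_n/\mu_n$ need not converge. Under them, $\p_k$ has a weak limit $\p_\infty$ as $k\to\infty$. The speed of coming down from infinity is the function
$$v(t):=\min\{n\geq0:\ \Esp_\infty(T_n)\leq t\},\qquad t>0.$$
The main theorem of \cite{BMR13} states that $X(t)/v(t)\to1$ under $\p_\infty$ as $t\to0$, in two regimes:
\begin{enumerate}[(i)]
\item almost surely, if $\lambda_n/\mu_n\to0$ and $(\mu_n)$ varies regularly with index $\rho>1$;
\item in probability, if $\lambda_n/\mu_n\to l<1$, \eqref{growth} and \eqref{sum} hold, and $\Esp_{n+1}(T_n)/\Esp_\infty(T_n)\to\alpha>0$.
\end{enumerate}

\noindent
In both regimes, the per capita death rate $\mu_n/n$ turns out to be almost increasing:
\begin{equation}\label{percapita}
K:=\sup_{k\geq n\geq1}\frac{\mu_n/n}{\mu_k/k}<\infty.
\end{equation}
This condition implies \eqref{growth}. We prove in Theorem \ref{main} that \eqref{drift}, \eqref{sum} and \eqref{percapita} suffice for almost sure convergence. The idea is to multiply the time spent going from $n$ to $n-1$ by a non-decreasing weight of order $\mu_n/n$. The product has mean of order $1/n$ and variance $O(1/n^2)$, whatever the regime. The centered products therefore form a convergent series, while the sum of the means between two levels measures the logarithm of their ratio.

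\medskip\noindent
The speed for the Kingman coalescent can be found in Aldous \cite{Aldous}. The proof in \cite{BMR13} first determines the limit of $T_n/\Esp_\infty(T_n)$ and then inverts it. In regime (i), it uses a strong law of Klesov \cite{Klesov}, moment recursions and the regular variation of $v$. In regime (ii), the limit is random and is obtained from a functional equation for Laplace transforms. The later version \cite{BMR16} follows the same plan under more general hypotheses. Sagitov and France \cite{SF} gave a more direct treatment of pure death processes, which includes almost sure convergence for exponentially growing rates. Their strong law rests on a maximal inequality over dyadic blocks and on the condition $\limsup_n\Esp_\infty(T_{\lfloor xn\rfloor})/\Esp_\infty(T_n)<1$ for all $x>1$. Bansaye \cite{Bansaye} recovered some of the results of \cite{BMR16} by stochastic calculus, comparing the process with a non-expansive flow. The proof below allows births and needs none of these steps. In particular, it uses no limit theorem for $T_n/\Esp_\infty(T_n)$ and no regularity of $v$.

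Several ingredients come from earlier work. The decomposition at the hitting times, the use of the running minimum and the comparison with a biased random walk are in \cite{BMR13}. Combining a convergent weighted series with summation by parts is the classical Kolmogorov--Kronecker method; for strong laws for tails of series, see \cite{Klesov,Nam}. The use of monotonicity to control the logarithm of the population size goes back to Berestycki, Berestycki and Limic \cite{BBL} for $\Lambda$-coalescents, and underlies \cite{Bansaye}. What we add is the choice of weights and the pathwise comparison of Section \ref{sec:X}, which deal with both regimes at once.

\medskip\noindent
Section \ref{sec:start} contains the moment bounds and a construction of $\p_\infty$. The weighted series is studied in Section \ref{sec:T}, and the speed is obtained in Section \ref{sec:X}. Two examples in the Appendix illustrate the role of \eqref{percapita}.

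\section{Starting from infinity}\label{sec:start}

In this section we assume \eqref{drift}, \eqref{growth} and \eqref{sum}. For $n\geq1$, we call \emph{descent from $n$} the path of $X$ under $\p_n$, stopped at $T_{n-1}$. Let $N_n$ be its number of jumps, $\tau_n$ its duration, and $m_n:=\Esp(\tau_n)=\Esp_n(T_{n-1})$.

\begin{lem}\label{moments}
There is a constant $C$ such that, for all $n\geq1$,
$$\Esp(N_n^2)\leq C,\qquad \Esp(\tau_n^2)\leq\frac{C}{\mu_n^2},\qquad \frac1{C\mu_n}\leq m_n\leq\frac C{\mu_n}.$$
\end{lem}

\begin{proof}
By \eqref{drift}, there are $p\in(0,1/2)$ and $n_0$ such that $\lambda_k/(\lambda_k+\mu_k)\leq p$ for $k\geq n_0$. Let $n\geq n_0$. The descent from $n$ stays in $[n,\infty)$ until its last jump, so the indicators of its births can be dominated by independent Bernoulli variables of parameter $p$. If $N_n>j$, at least half of the first $j$ jumps are births. A Bernoulli word of length $j$ with at least $j/2$ ones has probability at most $(p(1-p))^{j/2}$, whence
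$$\p(N_n>j)\leq\big(4p(1-p)\big)^{j/2}.$$
Since $4p(1-p)<1$, this bounds $\Esp(N_n^2)$ uniformly. Given the jump chain, $\tau_n$ is a sum of $N_n$ exponential variables, whose rates are at least $\mu_n/K_0$ by \eqref{growth}. Minkowski's inequality yields $\Esp(\tau_n^2)\leq2K_0^2\,\Esp(N_n^2)/\mu_n^2$.

The levels $n<n_0$ only affect the constant. Indeed, a descent from $n$ consists of a geometric number of independent rounds, each made of a birth and a descent from $n+1$, followed by a death. Square integrability thus passes from $(N_{n+1},\tau_{n+1})$ to $(N_n,\tau_n)$.

Finally, $m_n\leq\Esp(\tau_n^2)^{1/2}$, and the first holding time gives $m_n\geq1/(\lambda_n+\mu_n)$, where $\lambda_n/\mu_n$ is bounded.
\end{proof}

\noindent
We now take independent descents from all the levels $n\geq1$ and set
$$T_n:=\sum_{i>n}\tau_i,\qquad u_n:=\Esp(T_n)=\sum_{i>n}m_i,\qquad n\geq0.$$
By Lemma \ref{moments} and \eqref{sum}, these quantities are finite and decrease to $0$, almost surely in the case of $T_n$. Let $X$ start at $X(0)=\infty$, follow the descent from $n$ during $[T_n,T_{n-1})$, and stay at $0$ after $T_0$. Then $T_n$ is the hitting time of $n$, and $X$ is c\`adl\`ag in the compact space $\overline\Nat=\Nat\cup\{\infty\}$. We denote its law by $\p_\infty$, so that $u_n=\Esp_\infty(T_n)$. The next statement only serves to check that this is the law considered in \cite{BMR13}.

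\begin{prop}
For every $T>0$, $\p_k$ converges weakly to $\p_\infty$ in the Skorohod space $\mathbb D_{\overline\Nat}([0,T])$ as $k\to\infty$.
\end{prop}

\begin{proof}
By the strong Markov property, a path of law $\p_k$ is a concatenation of independent descents from $k,k-1,\dots,1$. Hence $X(T_k+\cdot)$ has law $\p_k$, and it suffices to show that $X(h+\cdot)\to X$ a.s.\ as $h\downarrow0$. Each jump time contains an exponential holding time and so has no atom. Thus $X$ is a.s.\ constant on $[T-\delta,T+\delta]$ for all small $\delta>0$. For $h<\delta$, let $\phi$ be the time change of $[0,T]$ which equals $t-h$ on $[\delta,T-\delta]$ and is affine on the two remaining intervals. Then $|\phi(t)-t|\leq h$, and $X(h+\phi(t))=X(t)$ for $t\geq\delta$. For $t\leq\delta$, both values belong to $X([0,\delta])$, whose diameter in $\overline\Nat$ vanishes as $\delta\to0$.
\end{proof}

\section{Behavior of the hitting times $T_n$}\label{sec:T}

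We now assume \eqref{drift}, \eqref{sum} and \eqref{percapita}, and we introduce the weights
$$d_n:=\max_{1\leq k\leq n}\frac{\mu_k}{k},\qquad n\geq1.$$
They are non-decreasing, and $\mu_n/n\leq d_n\leq K\mu_n/n$. Lemma \ref{moments} then gives
\begin{equation}\label{weights}
d_nm_n\geq\frac1{Cn},\qquad \mathrm{Var}(d_n\tau_n)\leq\frac{CK^2}{n^2}.
\end{equation}
The fluctuations of the hitting times above level $n$ are controlled by the non-increasing sequence
$$\eps_n:=\sup_{k\geq j\geq n}\Big|\sum_{j<i\leq k}d_i(\tau_i-m_i)\Big|.$$

\begin{prop}\label{fluct}
Almost surely, $\eps_n\to0$ and $d_n|T_n-u_n|\leq\eps_n$ for all $n\geq1$.
\end{prop}

\begin{proof}
A series of independent centered random variables with summable variances converges a.s.\ (Kolmogorov's theorem, \cite[Theorem 22.6]{Billingsley}). By \eqref{weights}, this applies to $\sum_id_i(\tau_i-m_i)$, and $\eps_n\to0$ is the Cauchy criterion.

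Fix $n$ and write $S_k=\sum_{n<i\leq k}d_i(\tau_i-m_i)$, so that $|S_k|\leq\eps_n$. For $k>n$, summation by parts gives
$$\sum_{n<i\leq k}(\tau_i-m_i)=\frac{S_k}{d_k}+\sum_{n<i<k}\Big(\frac1{d_i}-\frac1{d_{i+1}}\Big)S_i.$$
The coefficients on the right are nonnegative and add up to $1/d_{n+1}\leq1/d_n$. Letting $k\to\infty$ concludes the proof.
\end{proof}

\section{Behavior of $X(t)$ in small time}\label{sec:X}

\begin{thm}\label{main}
Under \eqref{drift}, \eqref{sum} and \eqref{percapita},
$$\lim_{t\to0}\frac{X(t)}{v(t)}=1\qquad\p_\infty\text{-a.s.}$$
\end{thm}

\noindent
The following consequence contains both parts of \cite[Theorem 4.1]{BMR13}. Recall that $(\mu_n)$ varies regularly with index $\rho$ if $\mu_{\lfloor xn\rfloor}/\mu_n\to x^\rho$ for every $x>0$.

\begin{cor}\label{regimes}
We have $X(t)/v(t)\to1$ $\p_\infty$-a.s.\ as $t\to0$ in each of the following cases.
\begin{enumerate}[{\normalfont(i)}]
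\item Assumption \eqref{drift} holds and $(\mu_n)$ varies regularly with index $\rho>1$.
\item Assumptions \eqref{drift}, \eqref{growth} and \eqref{sum} hold and $\Esp_{n+1}(T_n)/\Esp_\infty(T_n)\to\alpha>0$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
We first compare the running minimum of $X$ with the speed. These are
$$Y(t):=\min\{n:T_n\leq t\}\qquad\text{and}\qquad v(t)=\min\{n:u_n\leq t\},$$
and both tend to infinity as $t\to0$. Consider a small $t$ such that $Y(t)\neq v(t)$. Call $a$ the smaller of these two integers and $b+1$ the larger, so that $1\leq a\leq b$. There are two possibilities.
\begin{itemize}
\item If $v(t)<Y(t)$, then $u_a\leq t<T_b$, so $\sum_{a<i\leq b}m_i=u_a-u_b\leq T_b-u_b$.
\item If $Y(t)<v(t)$, then $T_a\leq t<u_b$, so $\sum_{a<i\leq b}\tau_i=T_a-T_b\leq u_b-T_b$.
\end{itemize}
Multiply by $d_b$. We have $d_i\leq d_b$ for $i\leq b$, and $d_b|T_b-u_b|\leq\eps_b\leq\eps_a$ by Proposition \ref{fluct}. Hence one of the two sums
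$$\sum_{a<i\leq b}d_im_i,\qquad\sum_{a<i\leq b}d_i\tau_i$$
is at most $\eps_a$. By the definition of $\eps_a$, they differ by at most $\eps_a$. In either case, \eqref{weights} gives
\begin{equation}\label{key}
\frac{b-a}{Cb}\leq\sum_{a<i\leq b}d_im_i\leq2\eps_a.
\end{equation}
As $t\to0$, we have $a\to\infty$ and $\eps_a\to0$. Therefore $Y(t)/v(t)\to1$ a.s.

It remains to return to $X$. At time $t$ the process is performing the descent from $Y(t)$, so that
$$0\leq X(t)-Y(t)\leq N_{Y(t)}.$$
By Lemma \ref{moments}, $\sum_nN_n^2/n^2$ has finite mean. Thus $N_n/n\to0$ a.s., and $X(t)/Y(t)\to1$ a.s.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regimes}]
(i) A positive regularly varying sequence with positive index is asymptotically equivalent to a non-decreasing one \cite[Theorems 1.5.3 and 1.9.5]{BGT}. Applied to $\mu_n/n^\sigma$ with $1<\sigma<\rho$, this gives both \eqref{sum} and \eqref{percapita}.

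(ii) The hypothesis reads $r_n:=m_{n+1}/u_n\to\alpha>0$. Since $u_n=(1-r_{n-1})u_{n-1}$,
$$\frac{m_{n+1}}{m_n}=\frac{r_n}{r_{n-1}}\,(1-r_{n-1})\longrightarrow1-\alpha<1.$$
So $1/(nm_n)$ is eventually increasing. By Lemma \ref{moments}, it is within a factor $C$ of $\mu_n/n$, and \eqref{percapita} follows.
\end{proof}

\begin{rem}
The same proof gives a rate. Let $\gamma\in(1/2,1]$ and replace \eqref{percapita} by the weaker assumption that $\mu_n/n^\gamma$ is almost increasing. With $d_n=\max_{k\leq n}\mu_k/k^\gamma$, the variances in \eqref{weights} are $O(n^{-2\gamma})$ and remain summable. Inequality \eqref{key} becomes $b-a\leq2C\eps_ab^\gamma$, and $\sum_nN_n^2/n^{2\gamma}$ still has finite mean. Hence $X(t)-v(t)=o(v(t)^\gamma)$ a.s. In particular, this holds for every $\gamma>1/2$ in both cases of Corollary \ref{regimes}.
\end{rem}

\appendix
\section{Examples}

\begin{example}
Let $\mu_n=n\log^\beta(n+1)$ with $\beta>1$, and take any birth rates satisfying \eqref{drift}. Then $\mu_n/n$ is increasing and Theorem \ref{main} applies, although these rates belong to neither regime of Corollary \ref{regimes}. In the pure death case, $u_n$ varies slowly, so the condition of \cite{SF} recalled in the Introduction also fails (see Example 1 there).
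\end{example}

\begin{example}
Assumption \eqref{percapita} cannot be replaced by \eqref{growth}, even for convergence in probability. Take $\lambda_n=0$ for all $n$, and let $n_1=2$ and $n_{j+1}=n_j^3$. Set $\mu_1=\mu_2=1$ and $\mu_k=n_{j+1}^2$ for $n_j<k\leq n_{j+1}$. These rates are non-decreasing and $u_{n_j}\leq\sum_{i>j}1/n_i\leq2/n_{j+1}$, so \eqref{drift}, \eqref{growth} and \eqref{sum} hold.

Write $n=n_j$, $M=n^3$ and $t_j=u_n$. Then $v(t_j)=n$ and
$$M^2t_j=M-n+M^2u_M\leq M-n+2/M\leq M.$$
On the other hand, $M^2T_{2n}$ is larger than a sum of $M-2n$ independent standard exponential variables. Since $n=o(\sqrt M)$, the central limit theorem yields
$$\liminf_{j\to\infty}\p_\infty\big(X(t_j)>2v(t_j)\big)=\liminf_{j\to\infty}\p_\infty(T_{2n_j}>t_j)\geq\frac12.$$
\end{example}

\begin{thebibliography}{99}

\bibitem{Aldous} D.~J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. \emph{Bernoulli} 5 (1999), 3--48.

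\bibitem{Bansaye} V. Bansaye. Approximation of stochastic processes by non-expansive flows and coming down from infinity. arXiv:1511.07396.

\bibitem{BMR13} V. Bansaye, S. M\'el\'eard and M. Richard. How do birth and death processes come down from infinity? arXiv:1310.7402 (2013).

\bibitem{BMR16} V. Bansaye, S. M\'el\'eard and M. Richard. Speed of coming down from infinity for birth-and-death processes. \emph{Adv. in Appl. Probab.} 48 (2016), 1183--1210. arXiv:1504.08160.

\bibitem{BBL} J. Berestycki, N. Berestycki and V. Limic. The $\Lambda$-coalescent speed of coming down from infinity. \emph{Ann. Probab.} 38 (2010), 207--233.

\bibitem{Billingsley} P. Billingsley. \emph{Probability and Measure}, third edition. Wiley, 1995.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Klesov} O.~I. Klesov. Rate of convergence of series of random variables. \emph{Ukrainian Math. J.} 35 (1983).

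\bibitem{Nam} E. Nam. On the order of growth of convergent series of independent random variables. \emph{J. Appl. Math. Stoch. Anal.} 2004, no.~2, 159--168.

\bibitem{SF} S. Sagitov and T. France. Limit theorems for pure death processes coming down from infinity. arXiv:1607.08794.

\end{thebibliography}

\end{document}
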